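\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rr}{\bar{\mathrm r}}

\begin{document}

\title[Hanna Neumann by edge contraction]{The Hanna Neumann inequality for free products\\ of left-ordered groups, by edge contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the strengthened Hanna Neumann inequality for factor-free subgroups of a free product of left-ordered groups. In a finite graph whose edges are ordered at each vertex, we repeatedly contract an edge that comes first at both of its ends. The inequality follows by counting the surviving edges that come first at neither end. The proof needs no order on the free product, no infinite paths and no linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{reduced rank} of a free group $H$ is $\rr(H)=\max(\operatorname{rank}H-1,0)$. A subgroup of a free product is \emph{factor-free} if it meets every conjugate of every factor trivially. Such a subgroup is free. We prove the main theorem of Ivanov's paper \cite{Iv}.

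\begin{theorem}
Let $F$ be the free product of left-ordered (or right-ordered) groups $G_\alpha$, $\alpha\in I$, and let $H_1,H_2$ be finitely generated factor-free subgroups of $F$. Let $S$ be a set of representatives of the double cosets $H_1sH_2$ for which $H_1\cap sH_2s^{-1}\neq1$. Then
\[
\sum_{s\in S}\rr(H_1\cap sH_2s^{-1})\le \rr(H_1)\,\rr(H_2).
\]
In particular, $\rr(H_1\cap H_2)\le\rr(H_1)\,\rr(H_2)$.
\end{theorem}

The coefficient $q^*/(q^*-2)$ that appears in \cite[Theorem~1]{Iv} equals $1$, because the factors are torsion-free.

\subsection*{Previous proofs}
For subgroups of a free group, the inequality is the strengthened Hanna Neumann conjecture \cite{Ne}, proved by Friedman \cite{Fr} and Mineyev \cite{Mi1}. Friedman's proof, Dicks's version of it in the appendix to \cite{Fr}, and Jaikin-Zapirain's later proof \cite{JZ} use sheaves on graphs or modules over group algebras. Mineyev's proof uses Hilbert modules. It was made combinatorial by Dicks \cite{Di} and Mineyev \cite{Mi2}.

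The theorem above is due to Antol\'in, Martino and Schwabrow \cite{AMS}, who adapted Dicks's argument and obtained a more general inequality for Kurosh ranks. That argument is the simplest previous proof we know. It has five steps.
\begin{enumerate}
\item Invoke Vinogradov's theorem that $F$ is left-orderable (see \cite{DS}), and so obtain an invariant total order on the edges of the Bass--Serre tree.
\item In the minimal subtree of a subgroup $H$, call an edge a \emph{bridge} if it is the largest edge of a reduced bi-infinite path. Using the axes of two hyperbolic elements, show that bridges exist if $\rr(H)>0$.
\item Show that each component left after deleting the bridges has a nontrivial stabiliser.
\item Collapse these components, and use a rank formula for the resulting tree to show that there are exactly $\rr(H)$ orbits of bridges.
\item Inject the orbits of bridges for the intersections into pairs of orbits of bridges for $H_1$ and $H_2$.
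\end{enumerate}
Ivanov \cite{Iv} also orders $F$ and uses bi-infinite paths, with a study of strongly positive words in place of axes. The generalisation by Klyachko and Ponfilenko \cite{KP} quotes Vinogradov's theorem and takes the outcome of steps (2)--(4) from \cite{Mi2}.

\subsection*{What is new}
The new contribution is Section~2. It eliminates step~(1), and replaces steps (2)--(4) by a single contraction rule on finite graphs, with three short lemmas that involve no groups. Edges are compared only when they share a vertex, so the given orders on the factors are all we need. For free groups, the proof uses no ordered group at all.

We keep Mineyev's plan of finding a set of $\rr(H)$ edges that is respected by the maps between subgroup graphs, and we keep the standard step~(5). The local orders on the Bass--Serre tree are those that Dicks and \v Suni\'c \cite{DS} use as the starting point of their proof of Vinogradov's theorem. The contraction rule was suggested by Bor\r{u}vka's spanning tree algorithm, and Lemma~\ref{unique} is the simplest case of Newman's diamond argument \cite{Nw}.

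Apart from elementary facts about trees, we assume only the normal form theorem for free products and the following textbook facts \cite[Chapter~I]{Se}. If a group $H$ acts freely on a directed tree $A$, then $A\to H\backslash A$ is a covering and $\pi_1(H\backslash A)\cong H$. The fundamental group of a finite connected graph $X$ is free of rank $|EX|-|VX|+1$.

\section{Contracting locally ordered graphs}

Graphs are directed, and may have loops and multiple edges. We write $VX$ and $EX$ for the sets of vertices and edges of $X$. Each edge $e$ has two distinct \emph{ends}: $e^-$ at its initial vertex and $e^+$ at its terminal vertex.

A graph is \emph{locally ordered} if the ends at each vertex are linearly ordered. We call this ordered set the \emph{list} of the vertex. An end is \emph{first} if it is the least element of its list. A \emph{morphism} $f\colon W\to X$ of locally ordered graphs is a map of directed graphs (vertices to vertices, edges to edges) such that $e^\pm\mapsto f(e)^\pm$ is strictly increasing on each list. In the rest of this section all graphs are finite and locally ordered.

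An edge $e$ of $X$ is \emph{contractible} if both of its ends are first. Its two vertices are then distinct, and their lists have the form $e^-P$ and $e^+Q$, with $P,Q$ possibly empty. The graph $X/e$ is obtained by deleting $e$, merging its two vertices, and giving the merged vertex the concatenated list $PQ$:
\[
e^-P,\quad e^+Q\qquad\longrightarrow\qquad PQ .
\]
The other edges keep their names, and a merged vertex is identified with the set of original vertices it contains. Only the two lists that begin with an end of $e$ are altered. Hence:
\begin{equation}\tag{$*$}\label{stay}
\text{a first end stays first until its own edge is contracted.}
\end{equation}

Starting from $X$, contract contractible edges one at a time until there are none. Call the result $X^*$, and put
\[
D(X)=\{e\in EX^* : \text{neither end of $e$ is first in $X^*$}\}\subseteq EX .
\]
For example, for the graph with the three lists on the left below, the process is
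\[
a^-b^-d^-,\ \ a^+c^-,\ \ b^+c^+d^+\quad\longrightarrow\quad
b^-d^-c^-,\ \ b^+c^+d^+\quad\longrightarrow\quad d^-c^-c^+d^+ ,
\]
and $D(X)=\{c\}$.

\begin{lemma}\label{unique}
The graph $X^*$ does not depend on the choices made. In particular, $D(X)$ is well defined, and $D(X/e)=D(X)$ for every contractible edge $e$.
\end{lemma}

\begin{proof}
Induct on $|EX|$. By induction, every run that starts by contracting $e$ ends in the same graph $(X/e)^*$. Suppose that $e'\neq e$ is also contractible in $X$. A list has only one first end, so $e$ and $e'$ have no common vertex. Thus each remains contractible when the other is contracted, and $(X/e)/e'=(X/e')/e$. Therefore $(X/e)^*=((X/e)/e')^*=(X/e')^*$.
\end{proof}

\begin{lemma}\label{count}
If $X$ is connected and is not a tree, then $|D(X)|=|EX|-|VX|$.
\end{lemma}

\begin{proof}
Contraction preserves connectedness and the number $|EX|-|VX|$, which is nonnegative. So $X^*$ is connected and has an edge, and hence none of its lists is empty. Its $|VX^*|$ first ends belong to distinct edges, since it has no contractible edge. Thus $|D(X)|=|EX^*|-|VX^*|=|EX|-|VX|$.
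\end{proof}

\begin{lemma}\label{natural}
If $f\colon W\to X$ is a morphism, then $f(D(W))\subseteq D(X)$.
\end{lemma}

\begin{proof}
Since $f$ is strictly increasing on lists, an end whose image is first is itself first. We induct on $|EX|$.

Suppose that $X$ has no contractible edge, so that $X=X^*$. Let $d\in EW$ with $f(d)\notin D(X)$. Then an end of $f(d)$ is first in $X$, so an end of $d$ is first in $W$. By \eqref{stay}, either $d$ gets contracted or this end is still first in $W^*$. In both cases $d\notin D(W)$.

Suppose now that $X$ has a contractible edge $e$, with lists $e^-P$ and $e^+Q$. Every edge of $f^{-1}(e)$ is then contractible. By \eqref{stay} we can contract them all, one after another, obtaining a graph $W'$. The map $W'\to X/e$ induced by $f$ is again a morphism, as we check on the two kinds of list in $W'$.
\begin{itemize}
\item A merged list has the form $P'Q'$, where $f$ maps $P'$ into $P$ and $Q'$ into $Q$, both strictly increasingly. So $f$ maps $P'Q'$ strictly increasingly into $PQ$.
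\item Any other list is a list of $W$ whose image contains neither $e^-$ nor $e^+$. So it is mapped strictly increasingly into $P$, into $Q$, or into an unaltered list of $X$.
\end{itemize}
By Lemma~\ref{unique} and induction, $f(D(W))=f(D(W'))\subseteq D(X/e)=D(X)$.
\end{proof}

\section{Proof of the theorem}

Inversion turns a right order into a left order, so we may assume that every $G_\alpha$ is left-ordered. We may also assume that $H_1,H_2\neq1$, since otherwise $S$ is empty.

\subsection*{The tree}
Let $T$ be the graph with vertex set $F\sqcup\bigsqcup_{\alpha}F/G_\alpha$ and edge set $F\times I$, where the edge $(g,\alpha)$ goes from $g$ to $gG_\alpha$. By the normal form theorem, $T$ is a tree. The group $F$ acts on it by left multiplication, freely on edges. Each vertex stabiliser is trivial or conjugate to a factor, so factor-free subgroups act freely on $T$.

Fix a linear order on $I$. Order the edges $(g,\alpha)$ at the vertex $g$ according to $\alpha$. Order the edges $(ga,\alpha)$, $a\in G_\alpha$, at the vertex $gG_\alpha$ according to $a$. The latter order does not depend on the coset representative $g$, because the order on $G_\alpha$ is left-invariant. So $T$ is locally ordered, and the action of $F$ preserves the local orders.

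Let $H\neq1$ be a factor-free subgroup and $A$ a nonempty $H$-invariant subtree of $T$. The covering $A\to H\backslash A$ is bijective on the ends at each vertex, and $H$ preserves their order. So $H\backslash A$ inherits a local order. This graph is connected, with fundamental group $H\neq1$. Lemma~\ref{count} therefore gives
\begin{equation}\label{rank}
|D(H\backslash A)|=\rr(H)\qquad\text{whenever $H\backslash A$ is finite.}
\end{equation}

\subsection*{The graphs}
For $i=1,2$, join the vertex $1$ by paths in $T$ to the elements of a finite generating set of $H_i$. The union $T_i$ of the $H_i$-translates of these paths is an $H_i$-invariant subtree, and $X_i=H_i\backslash T_i$ is finite.

For $s\in S$, put $K_s=H_1\cap sH_2s^{-1}$ and $A_s=T_1\cap sT_2$. The nontrivial group $K_s$ acts freely on $T$ and preserves both $T_1$ and $sT_2$. These subtrees meet, since otherwise $K_s$ would fix the unique vertex of $T_1$ nearest to $sT_2$. So $A_s$ is a nonempty $K_s$-invariant subtree. Put $W_s=K_s\backslash A_s$. The maps $x\mapsto x$ and $x\mapsto s^{-1}x$ embed $A_s$ in $T_1$ and in $T_2$, preserving the local orders. They therefore induce morphisms $W_s\to X_1$ and $W_s\to X_2$.

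\subsection*{The count}
Together these morphisms give a map
\[
\Phi\colon\bigsqcup_{s\in S}EW_s\longrightarrow EX_1\times EX_2,
\qquad K_se\longmapsto(H_1e,\;H_2s^{-1}e).
\]
This map is injective. Indeed, suppose that $e\in EA_s$ and $e'\in EA_t$ give the same pair. Then $e'=h_1e$ and $t^{-1}e'=h_2s^{-1}e$ for some $h_i\in H_i$. As $F$ acts freely on edges, $h_1=th_2s^{-1}$. Hence $H_1sH_2=H_1tH_2$, so $s=t$. It follows that $h_1\in K_s$, and so $K_se=K_te'$.

In particular, each connected graph $W_s$ has finitely many edges, and so is finite. By Lemma~\ref{natural}, $\Phi$ maps each $D(W_s)$ into $D(X_1)\times D(X_2)$. By injectivity and \eqref{rank},
\[
\sum_{s\in S}\rr(K_s)=\sum_{s\in S}|D(W_s)|\le|D(X_1)|\,|D(X_2)|=\rr(H_1)\,\rr(H_2).
\]
Finally, $H_1\cap H_2$ is either trivial or conjugate to $K_s$, where $s\in S$ represents $H_1H_2$. This gives the last assertion of the theorem. \qed

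\subsection*{Remark on free groups}
If $F$ is a free group, take $T$ to be its Cayley tree, and order the ends at every vertex by one fixed ordering of the basis elements and their inverses. Every subgroup acts freely on $T$, and the argument above applies unchanged. This proves the Friedman--Mineyev theorem without ordering any group.

\end{document}
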